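\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1: }}{\hfill$\Box$\bigskip}

\title{A Short Proof that General Planar Sets\\ Have No Krasnoselskii Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Peterson asked whether there is a number $n$ with the following property: whenever every $n$ points of a planar set are visible from a common point of the set, so is every finite subset. Keller and Perles proved that there is none, using transfinite induction along a well ordering of the continuum.

We give a short elementary proof of their theorem. For each $n\geq 2$ we write down a planar set in which every $n$ points are visible from a common point, while some $n+1$ points are not. It is a quadrant with one segment attached and a periodic row of slits removed. The set is both $F_\sigma$ and $G_\delta$, which answers a question of Keller and Perles. A variant shows that even open planar sets have no Krasnoselskii number.
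\end{abstract}

\section{Introduction}

\begin{definition}
Let $S\subset\mathbb{R}^d$. A point $z\in S$ ``sees'' a point $u\in S$ if $[z,u]\subset S$. A subset of $S$ is ``visible from a common point'' if some $z\in S$ sees each of its points. We call $S$ ``starshaped'' if this holds for $S$ itself, and ``finitely starlike'' if it holds for all finite subsets of $S$.
\end{definition}

For compact sets, these properties can be tested on a bounded number of points at a time~\cite{Krasnoselskii}:
\begin{theorem}[Krasnoselskii]
An infinite compact set in $\mathbb{R}^d$ is starshaped provided that each of its $(d+1)$-point subsets is visible from a common point.
\end{theorem}

Compactness cannot be dropped here, and Peterson~\cite{Peterson} asked whether a weaker conclusion survives without it.
\begin{question}[Peterson]
Is there a number $K(d)$, called a Krasnoselskii number, such that an infinite set in $\mathbb{R}^d$ must be finitely starlike once each of its $K(d)$-point subsets is visible from a common point?
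\end{question}

Such numbers exist for several restricted classes of planar sets~\cite{Breen0,Breen1}; for closed sets, the number is $3$. For arbitrary planar sets, Peterson~\cite{Peterson} ruled out $K(2)\leq 3$, and Breen~\cite{Breen1} ruled out $K(2)\leq 8$ by means of an explicit $F_\sigma$-set. (We follow the account of these results in~\cite{KP}.) Keller and Perles~\cite{KP} then showed that $K(2)$ does not exist:
\begin{theorem}[Keller and Perles]\label{Thm:KP}
For each $k\geq 2$ there is a planar set in which every $2k+3$ points are visible from a common point, while some $2k+4$ points are not.
\end{theorem}

Their proof is the only earlier one we know of. Their set consists of the two open half-planes bounded by the $x$-axis and a subset of the axis, called a \emph{$k$-shutter}. The shutter is produced by a transfinite induction that runs over all $k$-tuples of points in the lower half-plane. They ask whether the theorem remains true under a topological restriction on the set, such as being Borel.

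\medskip We prove the following statement directly. Its case $n=2k+3$ gives Theorem~\ref{Thm:KP} and answers that question affirmatively.
\begin{theorem}\label{Thm:Main}
For each $n\geq 2$ there is a set $T\subset\mathbb{R}^2$, both $F_\sigma$ and $G_\delta$, in which every $n$ points are visible from a common point, while some $n+1$ points are not.
\end{theorem}

The idea of obstructing the view by part of a horizontal line comes from~\cite{KP}. There the viewer may come arbitrarily close to the line, so a shutter cannot contain any interval. We avoid this difficulty by attaching a segment whose tip is visible only from a fixed parallel line. (Restricting a viewer by a spike is a familiar device in art gallery constructions.) A periodic obstacle of density $1/n$ is then enough: $n$ translates of it cover a line, whereas $n-1$ scaled translates cannot cover a ray. The latter fact is the standard union bound known from the lonely runner and view-obstruction problems; see~\cite{PS} for a survey of these.

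\medskip The same count also yields open examples, though without the exact threshold. This is not needed for Theorem~\ref{Thm:KP}.
\begin{theorem}\label{Thm:Open}
For each $n\geq 2$ there is an open set $U\subset\mathbb{R}^2$ in which every $n$ points are visible from a common point, while some $4n+2$ points are not.
\end{theorem}

Keller and Perles also treat visibility along polygonal paths, by a separate explicit construction, which we do not revisit.

\medskip Sections~\ref{sec:Main} and~\ref{sec:Open} contain the proofs of Theorems~\ref{Thm:Main} and~\ref{Thm:Open}, respectively, and Section~\ref{sec:Problems} raises two questions.

\section{Proof of Theorem~\ref{Thm:Main}}
\label{sec:Main}

Fix $n\geq 2$. Take a quadrant, a segment, and a row of half-open unit slits,
\[
Q=[0,\infty)^2,\qquad W=[-1,0]\times\{0\},\qquad D=\{(x,1): n \mbox{ divides } \lfloor x\rfloor\},
\]
and put
\[
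T=(Q\cup W)\setminus D
\]
(see Figure~\ref{fig:T}). Since $Q\cup W$ is closed and $D$ is a difference of two closed sets, $T$ is both $F_\sigma$ and $G_\delta$. The two claims below give the rest of the theorem.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\fill[gray!15] (0,0) rectangle (10.5,2.7);
\draw[thick] (-1,0)--(10.5,0);
\draw[thick] (0,0)--(0,2.7);
\foreach \x in {0,3,6,9} {\draw[red,line width=2pt] (\x,1)--(\x+1,1);}
\foreach \j in {1,2,3} {
  \draw[dashed] (3,0)--(2*\j,2);
  \fill (2*\j,2) circle (2pt) node[above] {$q_{\j}$};
}
\fill (-1,0) circle (2pt) node[below] {$p$};
\fill (3,0) circle (2pt) node[below] {$(t,0)$};
\node[above] at (-0.5,0) {$W$};
\node[above] at (9.5,1) {$D$};
\end{tikzpicture}
\caption{The set $T$ for $n=3$, with the removed slits in red. From any point of the $x$-axis, one of $q_1,q_2,q_3$ is hidden by a slit.}
\label{fig:T}
\end{figure}

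\begin{claim}\label{cl:seen}
Every $n$ points of $T$ are visible from a common point.
\end{claim}
\begin{proof}
If all $n$ points lie above the line $y=1$, they belong to the convex set $[0,\infty)\times(1,\infty)\subset T$, and any one of them sees them all. So assume that at most $n-1$ of them lie above this line. We look for a viewpoint $(t,0)$ with $t\geq 0$.

The segment from $(t,0)$ to a point $(a,b)\in T$ lies in $Q\cup W$, so only $D$ can block it. If $b\leq 1$, it misses $D$. If $b>1$, it crosses the line $y=1$ at
\[
x=\frac{a}{b}+\frac{t}{\ell},\qquad\mbox{where } \ell=\frac{b}{b-1}>0 .
\]
Hence the values of $t$ for which it meets $D$ lie in intervals of length $\ell$ that recur with period $n\ell$. Within $[0,R]$, these intervals have total length at most $R/n+\ell$.

Summing over the given points with $b>1$, we find that the values $t\in[0,R]$ for which some given point is hidden from $(t,0)$ have total length at most
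\[
\frac{n-1}{n}\,R+C,
\]
where $C$ does not depend on $R$. For $R>nC$ this is less than $R$, so some point $(t,0)$ sees all $n$ points.
\end{proof}

\begin{claim}\label{cl:unseen}
The $n+1$ points $p=(-1,0)$ and $q_j=(2j,2)$, $1\leq j\leq n$, are not visible from a common point of $T$.
\end{claim}
\begin{proof}
Near $p$, the set $T$ is contained in the $x$-axis, so any point that sees $p$ has the form $(t,0)$. The midpoint of the segment from $(t,0)$ to $q_j$ is $(t/2+j,\,1)$. One of the $n$ consecutive integers $\lfloor t/2\rfloor+j$, $1\leq j\leq n$, is divisible by $n$. For this $j$ the midpoint lies in $D$, and $(t,0)$ does not see $q_j$.
\end{proof}

\noindent Theorem~\ref{Thm:Main} is proved, and with it Theorem~\ref{Thm:KP}.

\begin{remark}
The example can be made bounded. The projective map $\varphi(x,y)=(x,y)/(x+y+2)$ is a homeomorphism from the half-plane $x+y>-2$, which contains $T$, onto the half-plane $x+y<1$. It carries each segment $[u,v]$ onto $[\varphi(u),\varphi(v)]$. Hence $\varphi(T)\subset[-1,1]^2$ also satisfies Theorem~\ref{Thm:Main}.
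\end{remark}

\section{Proof of Theorem~\ref{Thm:Open}}
\label{sec:Open}

An open set cannot have a protruding segment such as $W$. We use two rows of slits instead, so that every viewer is far from at least one of them. Let
\[
E=\bigcup_{i\in\mathbb{Z}}\,[(n+1)i,\,(n+1)i+1],\qquad U=\mathbb{R}^2\setminus\bigl(E\times\{-1,1\}\bigr).
\]
As $E$ is closed, $U$ is open.

\begin{claim}
Every $n$ points of $U$ are visible from a common point.
\end{claim}
\begin{proof}
The point $(t,0)$ sees each $(a,b)\in U$ with $|b|\leq 1$. If $|b|>1$, the segment from $(t,0)$ to $(a,b)$ crosses exactly one of the lines $y=\pm1$, at $x=a/|b|+t/\ell$, where $\ell=|b|/(|b|-1)$. As in Claim~\ref{cl:seen}, the values $t\in[0,R]$ for which $x\in E$ have total length at most $R/(n+1)+\ell$. For large $R$, the $n$ given points therefore cannot exclude every $t\in[0,R]$.
\end{proof}

\begin{claim}
The $4n+2$ points $(j,\pm2)$, $0\leq j\leq 2n$, are not visible from a common point of $U$.
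\end{claim}
\begin{proof}
Suppose that $(t,h)$ sees them all. By symmetry we may assume $h\leq 0$. The segment from $(t,h)$ to $(j,2)$ crosses the line $y=1$ at
\[
x_j=(1-\lambda)t+\lambda j,\qquad\mbox{where } \lambda=\frac{1-h}{2-h}\in[\tfrac12,1).
\]
No $x_j$ belongs to $E$, and a step of length $\lambda<1$ cannot jump over an interval of $E$. Thus all the $x_j$ lie in one component of $\mathbb{R}\setminus E$, which is an open interval of length $n$. This contradicts $x_{2n}-x_0=2n\lambda\geq n$.
\end{proof}

\noindent Together, the two claims prove Theorem~\ref{Thm:Open}.

\section{Open problems}
\label{sec:Problems}

We do not know whether $4n+2$ can be replaced by $n+1$ in Theorem~\ref{Thm:Open} for every $n$. Also, both of our constructions use infinitely many slits. Does the family of planar sets defined by finitely many polynomial inequalities, that is, the semialgebraic sets, have a Krasnoselskii number?

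\end{document}
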